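\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=29mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\lpw}{lpw}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A Greedy Proof of the\\ Excluded Apex-Forest Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Eppstein, Joret, Morin and Wood proved that the minor-closed classes of bounded layered pathwidth are exactly those that omit an apex-forest. We give a short, self-contained proof of this theorem, including all five of their equivalent conditions. The proof grows each layer greedily, one vertex at a time, and does not even need Menger's theorem.
\end{abstract}

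\section{Introduction}

Layered treewidth \cite{DMW} and layered pathwidth \cite{BDDEW} relax treewidth and pathwidth by allowing a bag to be large, provided that it has few vertices in each layer of some layering. Dujmovi\'c, Eppstein, Joret, Morin and Wood \cite{DEJMW} determined which minor-closed classes have bounded layered pathwidth. The aim of this paper is to give an elementary proof of their theorem.

\subsection{Definitions}

Graphs are finite and simple. A set $A$ of vertices in a graph $G$ is \emph{connected} if $G[A]$ is non-empty and connected. The \emph{components} of $A$ are the vertex sets of the components of $G[A]$. We write $N(A)$ for the set of vertices outside $A$ that have a neighbour in $A$.

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_a\subseteq V(G)$ to each node $a$ of a tree $T$, so that the ends of each edge share a bag, and for each vertex $v$ the nodes whose bags contain $v$ form a non-empty subtree $T[v]$. Its \emph{width} is $\max_a|B_a|-1$. When $T$ is a path, we call it a \emph{path decomposition} and list the bags in order. The \emph{pathwidth} $\pw(G)$ is the least width of a path decomposition. Following \cite{DEJMW}, a tree decomposition of width at most $w$ is \emph{$(w,p)$-good} if $\pw(T[v])\leq p$ for all $v\in V(G)$.

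A \emph{layering} of $G$ splits $V(G)$ into disjoint \emph{layers} $V_0,V_1,\dots$ so that each edge lies within one layer or joins consecutive layers. The \emph{layered pathwidth} $\lpw(G)$ is the least $c$ for which $G$ has a layering and a path decomposition in which every bag has at most $c$ vertices from each layer.

A class has \emph{bounded local pathwidth} if, for some function $f$, every ball of radius $r$ in a graph of the class induces a subgraph of pathwidth at most $f(r)$. It has \emph{linear local pathwidth} if $f$ can be chosen linear.

An \emph{apex-forest} is a graph that becomes a forest when some vertex is deleted. For a tree $F$, let $F^+$ be the apex-forest formed by adding a vertex adjacent to all of $V(F)$. Every apex-forest $H$ with at least two vertices is a subgraph of $F^+$ for some tree $F$ with $|V(H)|-2$ edges.

\subsection{Examples and Applications}

Outerplanar graphs and Halin graphs have unbounded pathwidth, yet their layered pathwidth is at most 2 \cite{BDDEW}. Such bounds are useful for linear layouts: a graph of layered pathwidth $c$ has queue-number at most $3c$ \cite{BDDEW} and stack-number at most $4c$ \cite{DMY}. In contrast, the graphs $F^+$ have unbounded layered pathwidth, because they occupy at most three layers and trees have unbounded pathwidth.

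\subsection{Characterisations}

For a minor-closed class, bounded pathwidth is equivalent to omitting a forest \cite{RS1}, bounded treewidth to omitting a planar graph \cite{RS5}, and bounded layered treewidth to omitting an apex graph \cite{DMW}. The following theorem completes this list.

\begin{theorem}[Dujmovi\'c et al.\ \cite{DEJMW}]\label{main}
For every minor-closed class $\GG$, these five conditions are equivalent:
\begin{enumerate}[(1)]
\item $\GG$ omits some apex-forest;
\item $\GG$ has bounded local pathwidth;
\item $\GG$ has linear local pathwidth;
\item $\GG$ has bounded layered pathwidth;
\item for some $w$ and $p$, all graphs in $\GG$ have $(w,p)$-good tree decompositions.
\end{enumerate}
\end{theorem}

The original proof combines SPQR-trees, the excluded forest theorem of Bienstock et al.\ \cite{BRST}, and Dang's theorem \cite{Dang} on 3-connected graphs of large pathwidth. Hodor, La, Micek and Rambaud \cite{HLMR} found a much shorter proof that (1) implies (4), with the bound $\lpw(G)\leq 2|V(H)|-3$ when the apex-forest $H$ is excluded. They establish a rooted version of the excluded forest theorem by adapting Diestel's argument \cite{Diestel,Seymour}. This involves a sequence of maximal separations, two applications of Menger's theorem, and a lemma that pulls a partial decomposition back to an earlier separation by contracting disjoint paths. Claus, Hodor, Joret and Morin \cite{CHJM} then lowered the bound to the optimal $|V(H)|-2$.

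We prove the hard direction of Theorem~\ref{main} in the following form.

\begin{theorem}\label{bounds}
Let $F$ be a tree with $k$ edges, and let $G$ be a graph with no $F^+$ minor. Then $\lpw(G)\leq 2^k$, and $G$ has a $(2^{k+1}-1,\,2)$-good tree decomposition.
\end{theorem}

The proof uses no separations or disjoint paths, and it never revises a choice of vertex. One construction gives both (4) and (5). It also shows that $p=2$ always suffices in (5), whereas the value of $p$ in \cite{DEJMW} grows with the excluded graph. The price is the constant $2^k$, which is weaker than the linear bounds in \cite{HLMR,CHJM}. This makes no difference to Theorem~\ref{main}.

Three ideas are borrowed. The greedy search is modelled on the pebbling algorithm of Cattell, Dinneen and Fellows \cite{CDF}, which finds either a path decomposition or a subdivided binary tree. Using an unexplored component as the apex of a minor is familiar from treewidth bounds for graphs excluding an apex-forest \cite{LS,LY}. Finally, the type of decomposition in Lemma~\ref{layer}, and the recursion that turns it into a layering, are due to Hodor et al.\ \cite{HLMR}. Our contribution is the direct proof of Lemma~\ref{layer}, which replaces their rooted forest theorem, and the deduction of (5) from it.

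\section{The Easy Implications}\label{easy}

We first show that $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$, arguing as in \cite{DMW,DEJMW}. A ball of radius $r$ meets at most $2r+1$ layers. So if $\lpw(G)\leq c$, then restricting the bags to the ball gives a path decomposition of width less than $(2r+1)c$. Thus (4) implies (3), which clearly implies (2).

If (2) holds with function $f$ and $F^+\in\GG$, then $\pw(F)\leq f(1)$, since $F^+$ is a ball of radius 1. Trees have unbounded pathwidth,\footnote{The complete ternary tree of height $h$ has pathwidth at least $h$. Indeed, given a path decomposition with non-empty bags, a path in the tree from the first bag to the last meets every bag and misses one of the three subtrees below the root. Restrict the bags to that subtree and apply induction.} so (1) follows. For the same reason, the next lemma shows that (5) implies (1).

\begin{lemma}
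If $F^+$ has a $(w,p)$-good tree decomposition, then $\pw(F)<(w+1)(p+1)$.
\end{lemma}

\begin{proof}
Let $(B_a:a\in V(T))$ be the decomposition, and let $z$ be the vertex added to $F$. Each vertex or edge of $F$ forms a clique with $z$, and every clique lies in a bag. Hence the bags indexed by $T[z]$ already form a tree decomposition of $F^+$. Take a path decomposition of $T[z]$ of width at most $p$, and replace each of its bags $W$ by $\bigcup_{a\in W}B_a$. A vertex $v$ lies in this union exactly when $W$ meets the subtree $T[v]\cap T[z]$, and such bags $W$ are consecutive. So we obtain a path decomposition of $F^+$ with bags of size at most $(w+1)(p+1)$.
\end{proof}

\section{Proof that (1) implies (4) and (5)}

Throughout this section, $F$ is a tree with $k$ edges and $c:=2^k$. Root $F$, and name its vertices $0,1,\dots,k$ in breadth-first order, so that the root is $0$ and each child is larger than its parent. In the lemmas below, $G$ is a connected graph with no $F^+$ minor.

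Here is the plan. Suppose that a connected set $U$ has been dealt with. We grow the next layer until it contains $N(U)$. A chosen vertex is `live' while it can still reach $U$ through unchosen vertices, and each bag consists of the live vertices and the next vertex to be chosen. We keep the chosen vertices organised as a tree minor with one live vertex in each branch set. The routes from the live vertices to $U$ need not be disjoint, since they are all contracted with $U$ into a single apex. So the tree never contains $F$. To bound its size, we keep it within a finite family in which any node can be contracted away, and in which any tree not containing $F$ can grow.

\subsection{Ranked Trees}

A \emph{ranked tree} is a rooted tree whose nodes have ranks in $\{0,1,\dots,k\}$, such that the root has rank 0, each child has larger rank than its parent, and siblings have distinct ranks. (These are the rooted subtrees of the well-known binomial tree of order $k$.)

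\begin{lemma}\label{ranked}
Let $J$ be a ranked tree.
\begin{enumerate}[(a)]
\item $J$ has at most $c$ nodes.
\item If $J$ has at least two nodes, then each node is incident with an edge whose contraction gives a ranked tree.
\item If $J$ has no subgraph isomorphic to $F$, then a leaf can be added to $J$ to give a ranked tree.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A node is determined by the sequence of ranks on the path to it from the root. This sequence starts at 0 and increases, so it is determined by a subset of $\{1,\dots,k\}$.

(b) If a node $a$ has no child, contract it into its parent. Otherwise, let $b$ be its child of largest rank, and contract $b$ into $a$, keeping the rank of $a$. The new children of $a$ have larger rank than $b$, and hence larger rank than $a$ and all its old children.

(c) Suppose that for every node $a$, of rank $i$ say, and every child $j$ of $i$ in $F$, some child of $a$ has rank $j$. Working down from the root, we then find a copy of $F$ in $J$. So this fails for some $a$ and $j$, and we can give $a$ a new child of rank $j$.
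\end{proof}

\subsection{Growing One Layer}

A \emph{piece} is a connected set $C\subseteq V(G)$ whose complement is connected or empty. Let $\partial C$ be the set of vertices in $C$ that have a neighbour outside $C$.

\begin{lemma}\label{layer}
For every piece $C$ there is a connected set $X$ with $\partial C\subseteq X\subseteq C$, and a path decomposition $(B_1,\dots,B_m)$ of $G[X]$ with bags of size at most $c$, such that for each component $D$ of $C\setminus X$, some bag contains $N(D)$.
\end{lemma}

\begin{proof}
For non-empty $Y\subseteq C$, let $R(Y)$ be the union of the components of $C\setminus Y$ that meet $\partial C$. Let $L(Y)$ be the set of vertices in $Y$ with a neighbour in $R(Y)$, and call these vertices \emph{live}. As $Y$ grows, $R(Y)$ shrinks, so a vertex of $Y$ that is not live never becomes live.

A \emph{model} on $Y$ is a partition $(Y_a:a\in V(J))$ of $Y$ into connected sets, indexed by a ranked tree $J$, such that $G$ has an edge between $Y_a$ and $Y_b$ for each $ab\in E(J)$, and each part contains at most one live vertex.

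\medskip\noindent
\textbf{Claim.} \emph{If $Y$ has a model and $R(Y)\neq\emptyset$, then $|L(Y)|<c$, and $Y\cup\{v\}$ has a model for some $v\in R(Y)$.}
\medskip

Take a model on $Y$ with as few parts as possible. Since $C$ is connected, some vertex is live. If a part $Y_a$ had no live vertex, then $J$ would have at least two nodes, and by Lemma~\ref{ranked}(b) we could merge $Y_a$ with a neighbouring part to get a smaller model. So each part contains exactly one live vertex.

Let $U:=V(G)\setminus C$. Each component of $R(Y)$ has a neighbour in $U$, and $C$ is a piece, so $U\cup R(Y)$ is connected. This set is disjoint from $Y$ and has a neighbour in every part. Thus $J^+$ is a minor of $G$, and so $J$ contains no copy of $F$. By Lemma~\ref{ranked}(c), we get a ranked tree by attaching a new leaf $b$ to some node $a$. That tree has $|L(Y)|+1$ nodes, so $|L(Y)|<c$ by Lemma~\ref{ranked}(a). Let $v\in R(Y)$ be a neighbour of the live vertex in $Y_a$. Putting $Y_b:=\{v\}$ gives a model on $Y\cup\{v\}$, which proves the claim.

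\medskip
Start with any vertex $v_1\in C$; the set $\{v_1\}$ has a model with one part. Use the claim to add vertices $v_2,\dots,v_m$ for as long as it applies. Write $X_i:=\{v_1,\dots,v_i\}$, $R_i:=R(X_i)$ and $R_0:=C$. Then
\[
R_0\supseteq R_1\supseteq\dots\supseteq R_m=\emptyset
\qquad\text{and}\qquad v_i\in R_{i-1}\quad\text{for }1\leq i\leq m.
\]
The set $X:=X_m$ is connected since it has a model, and it contains $\partial C$ since $R_m=\emptyset$. Define
\[
B_i:=\{v_i\}\cup\{v_j : j<i \text{ and $v_j$ has a neighbour in } R_{i-1}\}.
\]
For $i\geq2$ we have $B_i=\{v_i\}\cup L(X_{i-1})$, so every bag has size at most $c$. Since the sets $R_i$ are nested, the bags containing a given vertex are consecutive. An edge $v_jv_i$ with $j<i$ has both ends in $B_i$, since $v_i\in R_{i-1}$. Hence $(B_1,\dots,B_m)$ is a path decomposition of $G[X]$.

Finally, let $D$ be a component of $C\setminus X$. Since $D$ misses $\partial C$, we have $N(D)\subseteq X$. Choose $i$ with $D\subseteq R_{i-1}$ and $D\not\subseteq R_i$, and consider $v_j\in N(D)$. If $j>i$, then $D\cup\{v_j\}$ is a connected subset of $C\setminus X_i$ and $v_j\in R_i$, which forces $D\subseteq R_i$. So $j\leq i$, and therefore $v_j\in B_i$.
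\end{proof}

\subsection{Stacking the Layers}

\begin{lemma}\label{stack}
For every piece $C$, the graph $G[C]$ has:
\begin{enumerate}[(a)]
\item a layering $(V_0,V_1,\dots)$ with $\partial C\subseteq V_0$, and a path decomposition in which every bag has at most $c$ vertices from each layer;
\item a $(2c-1,2)$-good tree decomposition whose tree contains a path $P_C$, such that the bags on $P_C$ have size at most $c$ and their union contains $\partial C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|C|$. Take $X$ and $(B_1,\dots,B_m)$ from Lemma~\ref{layer}. For each component $D$ of $C\setminus X$, fix an index $i(D)$ with $N(D)\subseteq B_{i(D)}$. Every component of $C\setminus X$ has a neighbour in the connected set $X$. So does $V(G)\setminus C$ if it is non-empty, because $G$ is connected and $\partial C\subseteq X$. Hence each $D$ is a piece, smaller than $C$, and induction applies to it. Note that each edge of $G[C]$ lies within $X$, lies within some $D$, or joins $\partial D$ to $N(D)$ for some $D$.

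(a) Let $V_0:=X$, and let $V_{j+1}$ be the union of the layers numbered $j$ in the components $D$. This is a layering, since each $\partial D$ lies in $V_1$. Immediately after each bag $B_i$, insert the path decompositions of the components $D$ with $i(D)=i$, one after another, and add $B_i$ to all the inserted bags. Each vertex still lies in consecutive bags, and all three kinds of edge are covered. Each bag meets $V_0$ in some $B_i$, and the rest of it is empty or is a single bag for some $D$. So it has at most $c$ vertices from each layer.

(b) Let $P_C$ be a path with nodes $1,\dots,m$ and bags $B_1,\dots,B_m$. For each $D$, take its tree decomposition, add $N(D)$ to every bag on $P_D$, and join one end of $P_D$ to the node $i(D)$. Call the resulting tree $T$. All bags have size at most $2c$, and the edges between $\partial D$ and $N(D)$ are covered on $P_D$.

For $v\in D$, the subtree $T[v]$ is unchanged. For $v\in X$, it consists of a subpath of $P_C$ with disjoint paths hanging from it, namely those $P_D$ with $v\in N(D)$. Such a tree has pathwidth at most 2: move along the subpath, and at each node $a$, keep $a$ in the bag while running through path decompositions of width at most 1 of the paths hanging from $a$.
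\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{bounds}]
For Theorem~\ref{bounds} we may assume that $G$ is connected, since decompositions of the components can be joined together and their layerings merged. Now apply Lemma~\ref{stack} to the piece $V(G)$.

If a minor-closed class omits an apex-forest, then for some tree $F$ no graph in the class has an $F^+$ minor. So (1) implies (4) and (5) by Theorem~\ref{bounds}. With Section~\ref{easy}, this proves Theorem~\ref{main}.
\end{proof}

We end with two remarks. First, the constant need only be exponential in the height $h\geq1$ of $F$. Add to the definition of a ranked tree the condition that the rank of each child is a descendant, in $F$, of the rank of its parent. Both operations in Lemma~\ref{ranked} preserve this condition. The ranks on the path to a node of rank $j\neq0$ now consist of $0$, $j$, and some of the at most $h-1$ vertices between them in $F$. So the whole proof works with $c=1+2^{h-1}k$, which is linear in $k$ for trees of bounded radius.

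Second, the proof is an algorithm. Instead of minimising the number of parts in a model, merge parts until each has a live vertex. Over the whole recursion each vertex of $G$ is chosen once, after which one graph search updates $R(Y)$ and $L(Y)$. So, given any graph $G$ and tree $F$, we find either an $F^+$ minor or the two decompositions of Theorem~\ref{bounds}, in time polynomial in $|V(G)|+|V(F)|$.

\end{document}
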